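# Positive entropy after contact surgery, without holomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foulon, Hasselblatt and Vaugon proved that, after contact surgery along a simple closed geodesic of a hyperbolic surface, every Reeb flow of the new contact structure has positive topological entropy. Their proof rests on cylindrical contact homology. We give an elementary, self-contained proof of the full theorem. The main observation is that a covering space of the surgered manifold, with its contact form, is an open subset of the unit tangent bundle of the hyperbolic plane. In that space, Reeb chords can be found with Brouwer's fixed point theorem.

## 1. Introduction

### The surgery

On the unit tangent bundle of any Riemannian surface, $\alpha$ denotes the canonical contact form $\alpha_v(\xi)=\langle v,d\pi(\xi)\rangle$, where $\pi$ is the projection. Its Reeb flow is the geodesic flow.

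We recall the surgery of [FH], following [FHV, §3]. Let $\Sigma$ be a closed oriented hyperbolic surface and $c:\mathbb R/2\pi\mathbb Z\to\Sigma$ a simple closed geodesic. Call one side of $c$ positive. For a unit vector $v$ at $c(s)$ pointing to that side, put $w=\langle v,c'(s)\rangle$, and let $(t,s,w)$ denote the image of $v$ under the time-$t$ geodesic flow. In these coordinates
$$\alpha=dt+w\,ds .$$

Fix an embedded flow box $\Omega=\{|t|\le\eta,\ |w|\le\epsilon\}$ and an integer $q$. Let $f$ be a smooth function with even derivative, equal to $0$ for $w\le-\epsilon$ and to $2\pi q$ for $w\ge\epsilon$. Put
$$k(w)=\tfrac12\int_{-\epsilon}^w xf'(x)\,dx,\qquad h(t,w)=\lambda(t)k(w),$$
where $\lambda$ is a bump function supported in $(-\eta,\eta)$ and equal to $1$ near $0$. Note that $k=0$ for $|w|\ge\epsilon$. The data are chosen so that $|\partial_th|<1$.

The surgered manifold $M$ is obtained by cutting $S\Sigma$ along the annulus $\Omega\cap\{t=0\}$ and regluing the side $t\le0$ to the side $t\ge0$ with the transition map
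$$F(t,s,w)=(t,\ s+f(w),\ w).$$
Its contact form $\alpha_A$ is $\alpha+dh$ on the side $t\le 0$, is $\alpha-dh$ on the side $t\ge0$, and is $\alpha$ outside $\Omega$.

Call the surgery *thin* if $\Omega$ lies over an embedded collar of $c$. Up to contactomorphism every surgery is thin (§2, Step 0).

### The theorem

Let $\Sigma'$ be $\Sigma$ cut along $c$. Write one of its components as $K/\Gamma$, where $K\subset\mathbb H^2$ is closed and convex and $\Gamma$ is a Fuchsian group. Fix $o\in K$ and put
$$\delta=\limsup_{r\to\infty}\frac1r\log\#\{g\in\Gamma: d(o,go)<r\}.$$
The group $\Gamma$ is free of rank at least two. The $2^n$ positive words of length $n$ in two free generators move $o$ by $O(n)$, so $\delta>0$.

**Theorem.** *For every simple closed geodesic $c$ and every $q\in\mathbb Z$, every Reeb flow of $(M,\ker\alpha_A)$ has positive topological entropy. If the surgery is thin and $u$ is a smooth nowhere vanishing function on $M$, then the Reeb flow of $u\alpha_A$ satisfies*
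$$h_{\rm top}\ \ge\ \frac{\delta}{\max|u|}.$$

The first sentence is the result that Foulon, Hasselblatt and Vaugon call their main theorem ([FHV], Theorem 2.22 of the arXiv version). The contact form may be degenerate, $q$ may have either sign, and $c$ may be separating or not.

### Previous results

Macarini and Schlenk [MS] proved the case $q=0$, using Floer homology and Yomdin's theorem. Alves proved the case of separating $c$ [A1, Theorems 2 and 4]. He also treated all contact structures with an Anosov Reeb flow [A2], which covers $q>0$.

The general case is due to [FHV, §6], and theirs is the simplest earlier proof I know. It shows by cut-and-paste arguments that $\alpha_A$ has no contractible closed Reeb orbit, and that exponentially many free homotopy classes contain exactly one closed orbit. It then applies Alves's criterion [A1, Theorem 2]. That criterion rests on cylindrical contact homology, and hence on transversality, compactness and gluing for punctured holomorphic curves.

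### What is new

The proof below uses no holomorphic curves, closed orbits, genericity arguments or Yomdin theory. Beyond elementary contact and hyperbolic geometry, its tools are the inverse function theorem, flows of vector fields, lifting to covering spaces, and Brouwer's theorem. It has two ingredients, both proved in full. Write $SK\subset S\mathbb H^2$ for the set of unit vectors based in $K$.

**Proposition A.** *For a thin surgery there are a connected $\Gamma$-invariant open set $U$ with $SK\subset U\subset S\mathbb H^2$ and a $\Gamma$-invariant covering map $\Pi:U\to M$ such that $\Pi^*\alpha_A=\alpha$.*

**Proposition B.** *Let $Y$ be a compactly supported contact vector field on $S\mathbb H^2$, and let $\gamma:[0,T]\to\mathbb H^2$ be a smooth path with distinct endpoints. Suppose that, for every $t$, we have $\alpha(Y)>|\gamma'(t)|$ on the fibre over $\gamma(t)$. Then some orbit of $Y$ goes from the fibre over $\gamma(0)$ to the fibre over $\gamma(T)$ in time at most $T$.*

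To my knowledge, Proposition A and the resulting proof of the theorem are new. The other ideas have the following sources.

- A Euclidean analogue of Proposition B was proved with Legendrian contact homology by Entov and Polterovich [EP, §1.4.3].
- Our proof of Proposition B uses the hodograph transformation and generating functions, as in Colin–Ferrand–Pushkar [CFP] and Chernov–Nemirovski [CN]. The lemma in §4 is a form of Chekanov's theorem [Che], proved by Chaperon's method [Cha].
- Estimating the entropy of Reeb flows through chords between fibres is the strategy of [MS]. The elementary count used here goes back to Manning [Ma].

Recall that a contact vector field $Y$ is determined locally by its Hamiltonian $\alpha(Y)$, and that every smooth function is such a Hamiltonian [G, Theorem 2.3.1]. In particular, contact vector fields can be cut off.

## 2. Proof of the theorem from Propositions A and B

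**Step 0: we may assume that the surgery is thin.** The field $t\partial_t+w\partial_w$ is a contact vector field near $\Omega$. Cut it off in a slightly larger box. For any $\kappa\in(0,1)$, its backward flow gives a contactomorphism of $S\Sigma$ that equals $(t,s,w)\mapsto(\kappa t,s,\kappa w)$ on $\Omega$. This induces a contactomorphism from $M$ to the manifold surgered with the data $f(w/\kappa)$ and $\kappa h(t/\kappa,w/\kappa)$ in the shrunken box. That surgery is thin for small $\kappa$.

Replacing $u$ by $-u$ reverses the flow, so assume $u>0$, and put $m=\max u$. Let $R$ be the Reeb field of $u\alpha_A$. It lifts to a complete contact vector field on $U$, with flow $\varphi^t$ and Hamiltonian $1/(u\circ\Pi)\ge1/m$. Let $L\subset U$ be the fibre over $o$, and put
$$\Gamma_T=\{g\in\Gamma: 0<d(o,go)<T/m\}.$$

**Step 1: each $g\in\Gamma_T$ gives a chord.** Let $\gamma:[0,T]\to K$ be the geodesic from $o$ to $go$. Its speed is less than $1/m$. The fibres over $\gamma$, together with $\bigcup_{0\le t\le T}\varphi^t(L)$, form a compact subset of $U$. Cut off the lifted vector field so that it is unchanged near this set and has compact support in $U$. Proposition B then gives
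$$a_g\in L,\quad t_g\in[0,T]\qquad\text{with}\qquad\varphi^{t_g}(a_g)\in gL .$$

**Step 2: counting.** Choose a Riemannian metric on $M$ and lift it to a complete $\Gamma$-invariant metric on $U$. Let $\rho>0$ be less than the injectivity radius of $M$. Two points of $U$ at distance exactly $\rho$ then project to points at distance exactly $\rho$.

Cover $M$ by as few sets as possible such that any two Reeb orbits starting in the same set stay at distance less than $\rho$ during $[0,T]$. Let $n(T)$ be the number of sets. By the definition of entropy,
$$h_{\rm top}\ge\limsup_{T\to\infty}\frac1T\log n(T).$$

Fix a partition of $L$ into finitely many arcs of diameter less than $\rho$. Label each $g\in\Gamma_T$ by the integer $\lfloor t_g\rfloor$, the arc containing $a_g$, and a set of the cover containing $\Pi(a_g)$.

Suppose $g$ and $g'$ have the same label. The orbits of $a_g$ and $a_{g'}$ start at distance less than $\rho$. Their distance cannot reach $\rho$ during $[0,T]$, since that of their projections does not. As $|t_g-t_{g'}|<1$, we get
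$$d_U(L,g^{-1}g'L)=d_U(gL,g'L)\le\rho+\max|R|.$$
Closed bounded subsets of $U$ are compact, and $\Gamma$ acts properly. So $g^{-1}g'$ lies in a finite set independent of $T$. Therefore
$$\#\Gamma_T\le \mathrm{const}\cdot(T+1)\,n(T),$$
which gives $h_{\rm top}\ge\delta/m>0$. ∎

## 3. Proof of Proposition A

We first rewrite the surgery as a gluing by a globally defined map that preserves $\alpha$. We then iterate that gluing.

### Rewriting the surgery

The surface $\Sigma'$ has two boundary circles: $c_-$, bordering the negative side of $c$, and $c_+$, bordering the positive side. Attach a hyperbolic funnel to each. Let $N\supset S\Sigma'$ be the unit tangent bundle of the resulting complete surface, which has one or two components.

Let $C$ be the unit tangent bundle of the complete hyperbolic cylinder with core geodesic $c$, and let $\mathbb T_0\subset C$ be the torus over the core. The local isometries sending the core to $c_\pm$, respecting the parameter and the sides, induce maps
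$$j_\pm:C\to N .$$
Each preserves $\alpha$ and is a covering of a component of $N$. The map $j_-$ identifies the positive half of $C$ with the part of $N$ over the funnel at $c_-$. The map $j_+$ does the same for the negative half and the funnel at $c_+$. The manifold $M$ is $S\Sigma'$ with $j_-(x)$ glued to $j_+(Fx)$ for $x\in\mathbb T_0$, where $F$ is extended by the identity.

A geodesic of the cylinder crosses the core at most once. So in $C$ the coordinates $(t,s,w)$ are valid for all $t\in\mathbb R$. The set $\{|w|\le\epsilon\}$ is closed in $C$, because on it the distance to the core tends to infinity uniformly with $|t|$. Hence
$$D(t,s,w)=\big(t-2k(w),\ s+f(w),\ w\big)$$
extends by the identity to a diffeomorphism of $C$. Since $2k'=wf'$, we have $D^*\alpha=\alpha$.

Since $|\partial_th|<1$, the maps $\Theta_\pm(t,s,w)=(t\mp h(t,w),s,w)$ are diffeomorphisms of $C$ supported in $\Omega$. They satisfy
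$$\Theta_\pm^*\alpha=\alpha\mp dh,\qquad\text{and}\qquad D\circ\Theta_-=\Theta_+\circ F\ \text{ near }\mathbb T_0. \tag{1}$$

By thinness, the boxes $j_\pm(\Omega)$ lie over disjoint embedded collars of $c_\pm$. Let $\Theta$ be the diffeomorphism of $N$ given by $\Theta_\pm$ in these boxes and by the identity elsewhere. Then $\Theta^*\alpha=\alpha_A$ on $S\Sigma'$. Put
$$P=\Theta(S\Sigma'),\qquad \mathbb T=\Theta_-(\mathbb T_0),\qquad i_-=j_-,\qquad i_+=j_+\circ D .$$
Let $C_-$ and $C_+$ be the closed negative and positive halves into which $\mathbb T$ divides $C$. By (1), our description of $M$ becomes the following.

1. Each map $i_\pm:C\to N$ preserves $\alpha$ and is a covering of a component of $N$.
2. The set $N\setminus P$ is the disjoint union of $i_-(\operatorname{int}C_+)$ and $i_+(\operatorname{int}C_-)$, and these two restrictions are injective.
3. $(M,\alpha_A)$ is $(P,\alpha)$ with $i_-(x)$ glued to $i_+(x)$ for $x\in\mathbb T$. Write $[\,\cdot\,]:P\to M$ for the quotient map. On a neighbourhood of $\mathbb T$, the map $\chi$ equal to $[i_-(x)]$ on $C_-$ and to $[i_+(x)]$ on $C_+$ is a smooth open embedding into $M$, with $\chi^*\alpha_A=\alpha$.

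### Iterating the gluing

Define $\sigma:N\setminus P\to N$ by
$$\sigma(i_-x)=i_+x\quad(x\in\operatorname{int}C_+),\qquad \sigma(i_+x)=i_-x\quad(x\in\operatorname{int}C_-).$$
Let $V$ be the set of $a\in N$ such that $\sigma^n(a)\in P$ for some $n=n(a)\ge0$. This $n$ is unique, since $\sigma$ is not defined on $P$. Define
$$\Pi_0:V\to M,\qquad \Pi_0(a)=[\sigma^{n(a)}(a)].$$
Then
$$\Pi_0\circ i_-=\Pi_0\circ i_+, \tag{2}$$
each side being defined exactly where the other is. On $\mathbb T$ this is the gluing rule, and off $\mathbb T$ it follows from the definition of $\sigma$.

We show that $V$ is open and that $\Pi_0$ is a covering. Let $O\subset M$ be an open ball that either misses $\chi(\mathbb T)$ or lies in the image of $\chi$. Such balls cover $M$. Call a smooth map $\psi:O\to N$ a *section* if
$$\psi(O)\subset V,\qquad\Pi_0\circ\psi=\mathrm{id},\qquad\psi^*\alpha=\alpha_A.$$

*Every $a\in\Pi_0^{-1}(O)$ lies on a section.* We use induction on $n(a)$.

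Let $n(a)=0$, so that $a\in P$. If $O$ misses $\chi(\mathbb T)$, take the inverse of $[\,\cdot\,]$. Otherwise both maps $i_\pm\circ\chi^{-1}$ are sections, by (2), and one of them passes through $a$.

Let $n(a)>0$. By symmetry we may assume $a=i_-(x)$ and $\sigma(a)=i_+(x)$. By induction there is a section through $i_+(x)$. Since $O$ is simply connected, it lifts through $i_+$ to a map $\tilde\psi:O\to C$ passing through $x$. By (2), $i_-\circ\tilde\psi$ is a section through $a$. This completes the induction.

A section is injective and pulls the volume form $\alpha\wedge d\alpha$ back to a volume form. So it is a diffeomorphism onto an open set, with inverse $\Pi_0$. The set where two sections agree is therefore open as well as closed, so distinct sections have disjoint images. Thus $V$ is open, $O$ is evenly covered, and $\Pi_0^*\alpha_A=\alpha$.

The Reeb flow of $\alpha_A$ is complete and lifts to the geodesic flow on $V$. So $V$ is invariant under the geodesic flow. Since $P\subset V$ and $\Theta$ moves each point along its own orbit, $S\Sigma'\subset V$.

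Finally, $S\mathbb H^2/\Gamma$ is a component of $N$. Take the preimage of $V$ in $S\mathbb H^2$, and let $U$ be its component containing $SK$. The composition $\Pi:U\to V\to M$ has the required properties. ∎

## 4. Proof of Proposition B

Identify $\mathbb H^2$ with $\mathbb R^2$ by a diffeomorphism sending $\gamma(0)$ to $0$. A dot denotes the Euclidean scalar product, and $\nu(\theta)=(\cos\theta,\sin\theta)$. The covector dual to a hyperbolic unit vector at $y$ is a positive multiple of $\nu(\theta)\cdot dy$ for a unique $\theta\in S^1$. This gives coordinates $(y,\theta)$ on $S\mathbb H^2$ in which $\alpha$ is a positive multiple of $\alpha_0=\nu(\theta)\cdot dy$.

Put $H=\alpha_0(Y)$. The hypothesis implies $\langle v,d\pi(Y)-\gamma'(t)\rangle>0$ for every unit vector $v$ at $\gamma(t)$. In our coordinates this reads
$$H(\gamma(t),\theta)>\gamma'(t)\cdot\nu(\theta)\qquad\text{for all }t,\theta. \tag{3}$$

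We also use the hodograph coordinates $(\theta,p,z)\in S^1\times\mathbb R^2$, given by
$$p=y\cdot\nu'(\theta),\qquad z=y\cdot\nu(\theta).$$
In them $\alpha_0=dz-p\,d\theta$, and the fibre over $0$ is $L=\{p=z=0\}$. In this section $\varphi^t$ is the flow of $Y$.

### A generating function

**Lemma.** *For some $n$ there is a smooth family of functions $S_t(\theta,e)$ on $S^1\times\mathbb R^{2n}$, $0\le t\le T$, with the following properties.*

*(a) $S_0$ is a nondegenerate quadratic form in $e$, independent of $\theta$.*

*(b) $\partial_tS$ and $\partial_\theta S$ are bounded, and $|\partial_eS|\to\infty$ as $|e|\to\infty$, uniformly in $(t,\theta)$.*

*(c) Wherever $\partial_eS_t=0$, the point $x=(\theta,\partial_\theta S_t,S_t)$ lies on $\varphi^t(L)$, and $\partial_tS_t=H(x)$.*

*Proof.* For small $\tau\ge0$ write $\varphi^\tau(\theta,p,z)=(\bar\theta,\bar p,\bar z)$, and regard $\bar\theta-\theta$ as a small real number. We have $(\varphi^\tau)^*\alpha_0=\mu\alpha_0$, where the function $\mu$ lies between two positive constants. Evaluating on $Y$ gives $H\circ\varphi^\tau=\mu H$. Treating $\tau$ as a further variable, we get
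$$d\bar z-\bar p\,d\bar\theta=\mu\,(dz-p\,d\theta)+(H\circ\varphi^\tau)\,d\tau .$$

Put $\zeta=z+p(\bar\theta-\theta)$. The map $(\theta,p,z)\mapsto(\bar\theta,p,\zeta)$ is the identity for $\tau=0$, and also outside the compact support of $Y$. So it is a diffeomorphism for $\tau$ in some interval $[0,\tau_0]$, and we can write $\bar z=G_\tau(\bar\theta,p,\zeta)$. Since
$$dz-p\,d\theta=d\zeta-p\,d\bar\theta-(\bar\theta-\theta)\,dp,$$
the derivatives of $G$ are
$$\partial_\zeta G=\mu,\qquad \partial_pG=-\mu(\bar\theta-\theta),\qquad \partial_{\bar\theta}G=\bar p-\mu p,\qquad \partial_\tau G=H\circ\varphi^\tau .$$
They are bounded, because $G=\zeta$ outside a compact set. Also $G_0=\zeta$.

Define functions $Q^j_\tau$ on $S^1\times\mathbb R^{2j}$ by $Q^0_\tau=0$ and
$$Q^{j+1}_\tau(\bar\theta;e,v,p)=G_\tau\big(\bar\theta,\ p,\ Q^j_\tau(\bar\theta-v;e)+pv\big).$$
We show by induction that $Q^j$ satisfies (a), (b) and the following version of (c): wherever $\partial_eQ^j_\tau=0$, the point $x=(\theta,\partial_\theta Q^j_\tau,Q^j_\tau)$ lies on $\varphi^{j\tau}(L)$, and $\partial_\tau Q^j_\tau=jH(x)$. This is trivial for $j=0$.

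Property (a) persists because $Q_0^{j+1}=Q_0^j+pv$. For the other two, let $x=(\theta,p,z)$ be the point corresponding to $(\bar\theta,p,\zeta)$, where $\zeta=Q^j_\tau(\bar\theta-v;e)+pv$. The chain rule gives
$$\partial_eQ^{j+1}=\mu\,\partial_eQ^j,\qquad \partial_vQ^{j+1}=\mu\,(p-\partial_\theta Q^j),\qquad \partial_pQ^{j+1}=\mu\,\big(v-(\bar\theta-\theta)\big), \tag{4}$$
$$\partial_{\bar\theta}Q^{j+1}=(\bar p-\mu p)+\mu\,\partial_\theta Q^j,\qquad \partial_\tau Q^{j+1}=H(\varphi^\tau x)+\mu\,\partial_\tau Q^j. \tag{5}$$
The derivatives in (5) are bounded. A bound on the three derivatives in (4) bounds $e$, $p$ and $v$, respectively. This proves (b).

Suppose the derivatives in (4) vanish. Then $\bar\theta-v=\theta$, $\ p=\partial_\theta Q^j$, $\ z=\zeta-pv=Q^j$ and $\partial_eQ^j=0$. By induction $x\in\varphi^{j\tau}(L)$, and by (5),
$$(\bar\theta,\partial_{\bar\theta}Q^{j+1},Q^{j+1})=(\bar\theta,\bar p,\bar z)=\varphi^\tau x,$$
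$$\partial_\tau Q^{j+1}=H(\varphi^\tau x)+j\mu H(x)=(j+1)H(\varphi^\tau x).$$
This completes the induction. Now take $n\ge T/\tau_0$ and $S_t=Q^n_{t/n}$. ∎

### Finding the chord

Property (c) has the following consequence, for any $y\in\mathbb R^2$.

> (∗) If $S_t-y\cdot\nu$ vanishes together with its gradient at $(\theta,e)$, then the point $(y,\theta)$ lies on $\varphi^t(L)$, and $\partial_tS_t(\theta,e)=H(y,\theta)$.

Put $y_1=\gamma(T)\ne0$. Suppose, for a contradiction, that $\varphi^t(L)$ misses the fibre over $y_1$ for all $t\in[0,T]$. Consider the two families of functions
$$E_t=S_t-\gamma(t)\cdot\nu\qquad\text{and}\qquad E_t=S_{T-t}-y_1\cdot\nu\qquad(0\le t\le T).$$
Run one after the other, they lead from $S_0$ to $S_0-y_1\cdot\nu$. Both satisfy
$$E_t=0\ \text{ and }\ \nabla E_t=0\quad\Longrightarrow\quad\partial_tE_t>0, \tag{6}$$
where $\nabla$ is the gradient in $(\theta,e)$. For the first family this follows from (∗) and (3). For the second, (∗) and our supposition show that the premise never holds.

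Take either family, and consider the closed set $\{E=0,\ \partial_tE\le0\}$ in $[0,T]\times S^1\times\mathbb R^{2n}$. On it, $|\nabla E|$ does not vanish, by (6), and tends to infinity with $|e|$, by (b). So $|\nabla E|$ has a positive lower bound there. Since $\partial_tE$ is bounded, a sufficiently large constant $A$ satisfies
$$\partial_tE+A\,\frac{|\nabla E|^2}{1+|\nabla E|^2}>0\qquad\text{wherever }E=0 .$$
The left side is the derivative of $E$ along the trajectories of the bounded time-dependent vector field $A\nabla E/(1+|\nabla E|^2)$. Along such a trajectory, $E$ therefore cannot pass from a nonnegative value to a negative one. So the flow of this field carries $\{E_0\ge0\}$ into $\{E_T\ge0\}$.

Compose the flows for the two families and lift $\theta$ to $\mathbb R$. We obtain a continuous self-map $\Psi$ of $\mathbb R\times\mathbb R^{2n}$, at bounded distance from the identity, such that
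$$\Psi\big(\{S_0\ge0\}\big)\subset\{S_0\ge y_1\cdot\nu\}. \tag{7}$$

Choose linear coordinates $e=(e_+,e_-)$ with $S_0=|e_+|^2-|e_-|^2$. Let $\Phi(\theta,e_+)$ be the $(\theta,e_+)$-component of $\Psi(\theta,e_+,0)$. Since $\Phi-\mathrm{id}$ is bounded, $\Phi$ is onto. Indeed, for any $b$, the map $x\mapsto b+x-\Phi(x)$ has bounded image, so it has a fixed point by Brouwer's theorem.

Choose $\theta_1$ with $\nu(\theta_1)=y_1/|y_1|$. By surjectivity, some point $(\theta,e_+,0)$ is sent by $\Psi$ to a point of the form $(\theta_1,0,e_-)$. At the first point $S_0=|e_+|^2\ge0$, so (7) gives
$$-|e_-|^2\ \ge\ y_1\cdot\nu(\theta_1)=|y_1|>0 .$$
This contradiction proves Proposition B and completes the proof of the theorem. ∎

## 5. Two remarks

**Regularity.** Like Alves's criterion, the proof also covers contact forms of class $C^2$. Approximate $u$ in $C^2$ by smooth functions. For each $g\in\Gamma_T$, a subsequence of the chords from Step 1 converges to a chord for $u$. Step 2 is unchanged.

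**Hypertightness.** Proposition A also shows that $\alpha_A$ has no contractible closed Reeb orbit, which is [FHV, Proposition 6.3]. Such an orbit would lift to a closed geodesic in $\mathbb H^2$.
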